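# Optimal Information-Energy Bounds and the Cost of KCBS Contextuality in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information energy $E$ of a measurement context limits the commutator expectation values within that context. We find the optimal form of this limit, for every dimension and every state. We then ask how large the total deficit $\sum_\alpha d(1-E_\alpha)$ must be for a given violation of the Klyachko–Can–Binicioğlu–Shumovsky (KCBS) inequality. The answer was known for rank-one qutrit measurements. A Landau-type operator identity for the pentagon gives a bound for arbitrary dichotomic projective measurements in any finite dimension. The qutrit is exactly optimal at maximal violation, asymptotically optimal at weak violation, and optimal within a factor $1.37$ in between. We also disprove Wu's conjectured operator-norm bound for higher-rank pentagons by an example in dimension ten, and determine the order of the correction it needs.

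## 1. Introduction: Contextuality and Noncommutativity

Classical observables always have a joint distribution. Quantum theory supplies one only for commuting observables, and the distributions of overlapping commuting sets need not fit together [1]. This is contextuality, and the KCBS pentagon [2] is its simplest test on a qutrit. A violation requires some observables not to commute, and one may ask how much noncommutativity is needed. For the Clauser–Horne–Shimony–Holt (CHSH) inequality, Landau's identity [3] answers this by writing the square of the Bell operator in terms of commutators.

Several works address the question for contextuality. Günhan and Gedik [4] introduced the mutual information energy (MIE) and an operational measure $D$, and bounded $D$ in terms of the MIE. Günhan, Aksoy and Gedik [5] showed that the MIE is monotone under coarse-graining. Badziąg et al. [6] found the spectra of all rank-one qutrit pentagons. For these pentagons, Wu [7] bounded the violation by a product of two commutator norms, and conjectured the same bound for all ranks and dimensions. Bagci, Günhan and Oikonomou [8] found the least MIE deficit at a given violation, for CHSH in every dimension and for the rank-one qutrit pentagon. They left open the extension to higher ranks and to odd cycles in arbitrary dimension.

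Here we replace the MIE bounds of [4] by the optimal one, and we treat the pentagon without any assumption on rank or dimension.

Section 2 recalls the MIE and its deficit. Section 3 gives the optimal bound on $D$. Section 4 states the pentagon identity, Section 5 applies both results to the KCBS scenario, and Section 6 concludes. Proofs are in the Supplementary Information (SI).

## 2. Information-Theoretic Deficit of a Context

The Hilbert space has finite dimension $d$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $|\cdot|$ for the norm of a vector.

A context is a triple $G=\{A,B,C\}$ of observables with $[A,B]=[B,C]=0$. Let $P_i^{AB}$ and $P_j^{CB}$ be the joint spectral projectors of the two commuting pairs. The MIE is [4]

$$E=\frac1d\sum_{i,j}\mathrm{Tr}\,(P_i^{AB}P_j^{CB})^2. \tag{1}$$

For projectors $P,Q$, put $\chi(P,Q)=\frac12\|[P,Q]\|_2^2=\mathrm{Tr}(PQ-PQPQ)$. Following [8], we use the *deficit*

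$$\mathcal D(G)=d(1-E)=\sum_{i,j}\chi(P_i^{AB},P_j^{CB}). \tag{2}$$

Unlike $1-E$, it does not decrease when a commuting block is added to the Hilbert space.

If $P$ is a sum of some of the $P_i^{AB}$ and $Q$ is a sum of some of the $P_j^{CB}$, then

$$\chi(P,Q)\le \mathcal D(G)/4. \tag{3}$$

Equality holds when $A$ and $C$ are dichotomic with spectral projectors $P$ and $Q$. This is the two-outcome case of the monotonicity in [5]; a short proof is in SI, section A.

We also use the two-subspace theorem [9]. The nonzero eigenvalues of $i[P,Q]$ come in pairs $\pm s_k/2$, with

$$0\le s_k\le1,\qquad 1\le k\le\lfloor d/2\rfloor,\qquad \sum_ks_k^2=4\chi(P,Q). \tag{4}$$

## 3. Optimal Bound on the Operational Measure

### 3.1 Definition

The operational measure is $D(G,\rho)=|\mathrm{Tr}\,\rho[A,C]|$. The purity-corrected bound of [4] reads

$$D\le\sqrt{2\beta\mathcal D}\,\Big(\sum_ia_i^2\Big)^{1/2}\Big(\sum_jc_j^2\Big)^{1/2}, \tag{5}$$

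where $\beta=\mathrm{Tr}\rho^2$, and $a_i,c_j$ are the values of $A,C$ on the joint eigenspaces.

### 3.2 Spectral-width bound

Let $\ell_A=a_{\max}-a_{\min}$, and define $\ell_C$ likewise. Let $\rho_1\ge\dots\ge\rho_d$ be the eigenvalues of $\rho$, and put $g_k=\rho_k-\rho_{d+1-k}$ for $k\le\lfloor d/2\rfloor$. Every context and state satisfy

$$\boxed{\,D(G,\rho)\le\frac{\ell_A\ell_C}{2}\,\max\Big\{\sum_kg_ks_k:\ 0\le s_k\le1,\ \sum_ks_k^2\le\mathcal D(G)\Big\}.} \tag{6}$$

The bound is optimal. For every $d$, every $\rho$, all widths and every $\mathcal D\in[0,\lfloor d/2\rfloor]$, some context attains it (SI, section A).

For larger $\mathcal D$ the right side is constant. For pure states that constant is the known commutator bound $\ell_A\ell_C/2$ [10].

### 3.3 Purity-corrected bound

Keeping only the purity of the state gives

$$D\le\frac{\ell_A\ell_C}{2}\sqrt{\mathcal D\,\min\{\beta,\ 2(\beta-1/d)\}}. \tag{7}$$

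Since $\sum_ia_i^2\ge\ell_A^2/2$, the right side is always smaller than that of (5) by a factor of at least $\sqrt2$. It is also unchanged by shifts of $A$ and $C$, and it vanishes on the maximally mixed state.

## 4. A Commutator Identity for the Pentagon

### 4.1 Pentagonal contexts

A *pentagon* is a family of Hermitian operators $A_\alpha$, $\alpha\in\mathbb Z_5$, with $A_\alpha^2=1$ and $[A_\alpha,A_{\alpha+1}]=0$. Its contexts are $G_\alpha=\{A_{\alpha-1},A_\alpha,A_{\alpha+1}\}$. Its KCBS operator and total deficit are

$$K=\frac14\sum_\alpha(1-A_\alpha A_{\alpha+1}),\qquad \mathcal D_{\rm tot}=\sum_\alpha\mathcal D(G_\alpha). \tag{8}$$

Noncontextual models obey $\langle K\rangle\le2$, and quantum theory obeys $\langle K\rangle\le\sqrt5$ [2, 11]. If $\lambda$ is the largest eigenvalue of $K$, we call $v=\lambda-2$ the *violation*.

A pentagon is *exclusive* if $A_\alpha=1-2P_\alpha$ with $P_\alpha P_{\alpha+1}=0$. In that case $K=\sum_\alpha P_\alpha$.

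For every pentagon there is an exclusive pentagon on the same space, with the same $K$ and no larger total deficit (SI, section B). It therefore suffices to bound the deficit of exclusive pentagons.

### 4.2 The identity

For an exclusive pentagon, put $Q_j=P_{2j}$ and $M_j=[Q_j,Q_{j+1}]$. The $M_j$ are the commutators along the five diagonals. For projectors of any rank,

$$\boxed{\,K(K-1)^2(K-2)=\sum_{j\in\mathbb Z_5}\Big(M_j^2-\{M_j,M_{j+1}\}+\{M_j,M_{j+2}\}\Big).} \tag{9}$$

The proof is in SI, section C. On the top eigenvector of $K$, the left side takes the value

$$f(v)=v(1+v)^2(2+v).$$

## 5. Application to the KCBS Scenario

### 5.1 Spin-1 observables

The regular pentagram of [4] has $A_\alpha=2(\mathbf S\cdot\mathbf k_\alpha)^2-1$, with $\mathbf k_\alpha\perp\mathbf k_{\alpha+1}$ and $\mathbf k_\alpha\cdot\mathbf k_{\alpha+2}=\cos\gamma=(\sqrt5-1)/2$. Each context has deficit $4(\sqrt5-2)$, so (6) gives

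$$D(G_\alpha,\rho)\le4\sqrt{\sqrt5-2}\;(\rho_1-\rho_3)\approx1.94\,(\rho_1-\rho_3). \tag{10}$$

The hybrid bound of [4] is $\min\{1.94,\ 4.12\sqrt\beta\}$. Thus the MIE alone recovers that bound for pure states and improves it for every mixed state.

The sum over contexts can also be bounded exactly. We have $[A_{\alpha-1},A_{\alpha+1}]=\pm4i\cos\gamma\sin\gamma\;\mathbf S\cdot\mathbf k_\alpha$, and $|\sum_\alpha\pm\mathbf k_\alpha|^2\le5+10\cos\gamma=5^{3/2}$ for all choices of signs. Hence

$$\sum_\alpha D(G_\alpha,\rho)\le4\cdot5^{3/4}\sqrt{\sqrt5-2}\;(\rho_1-\rho_3)\approx6.50\,(\rho_1-\rho_3), \tag{11}$$

in place of $9.72$. Equality holds when $\rho$ has weights $\rho_1,\rho_2,\rho_3$ on the spin states $+1,0,-1$ along the symmetry axis.

### 5.2 The deficit in every dimension

For $0<v\le\sqrt5-2$, let $\mathcal D_{\min}(v)$ be the infimum of $\mathcal D_{\rm tot}$ over all pentagons, in all finite dimensions, with violation at least $v$. Among rank-one qutrit pentagons the minimum is [8, Eqs. (20) and (35)]

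$$\mathcal D_3(v)=4\Big[2c(1-c)+\frac{2c}{(1+c)^2}+c^2(1-c^2)\Big],\qquad v+\frac{v^2}{1-c}=\frac c{1+c}, \tag{12}$$

where $0<c\le(\sqrt5-1)/2$. Without any restriction on rank, dimension or exclusivity, we obtain

$$\boxed{\,\frac{5+3\sqrt5}{2}\,f(v)\ \le\ \mathcal D_{\min}(v)\ \le\ \mathcal D_3(v)\ \le\ 8f(v).} \tag{13}$$

Both constants are optimal, because

$$\mathcal D_{\min}(\sqrt5-2)=20(\sqrt5-2),\qquad \mathcal D_{\min}(v)=16v+O(v^{3/2})\quad(v\to0). \tag{14}$$

The first relation holds because the lower bound in (13) equals $\mathcal D_3$ at maximal violation, as the rigidity of the optimal pentagram [12] would suggest. The second shows that higher dimensions give no advantage to first order at weak violation. The proofs are in SI, sections C to E.

By (13), $\mathcal D_3\le1.37\,\mathcal D_{\min}$ at every violation. The table evaluates the closed forms.

| $v$ | 0.05 | 0.10 | 0.15 | 0.20 | $\sqrt5-2$ |
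|---|---|---|---|---|---|
| Lower bound, any dimension | 0.66 | 1.49 | 2.50 | 3.71 | 4.72 |
| Qutrit value $\mathcal D_3$ | 0.83 | 1.73 | 2.72 | 3.82 | 4.72 |

### 5.3 Operator norm bounds

For an exclusive pentagon, let $T_\alpha=\|[P_{\alpha-1},P_{\alpha+1}]\|$ and $T=\max_\alpha T_\alpha$. For rank-one qutrit pentagons, Wu [7] proved

$$v\le\max_\alpha T_\alpha T_{\alpha+1}, \tag{15}$$

and conjectured the same for projectors of any rank in every dimension.

**The conjecture is false.** SI, section F, constructs five rank-three projectors in dimension ten with

$$v\ge\frac1{10},\qquad T_\alpha T_{\alpha+1}<\frac8{81}<\frac1{10}\quad\text{for all }\alpha.$$

A quadratic bound does hold in general. By (9), every exclusive pentagon with $v>0$ satisfies

$$f(v)\le(\sqrt5-1)(3-v)\,T^2, \tag{16}$$

with equality for the regular pentagram. In particular, $v\le1.86\,T^2$.

We can also say by how much (15) fails for small commutators. Let $v_{\max}(T)$ be the supremum of $v$ over exclusive pentagons with all $T_\alpha\le T$. As $T\to0$,

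$$T^2+\tfrac14T^3-O(T^4)\ \le\ v_{\max}(T)\ \le\ T^2+O(T^3). \tag{17}$$

The leading term predicted by (15) is correct, and the excess is of order exactly $T^3$ (SI, sections D and F).

### 5.4 Longer cycles

No analogue of (13) holds for $n$-cycles with $n\ge8$. Take four observables attaining the CHSH value $2\sqrt2$, in cyclic order, and list each at least twice in a row to form a cycle of length $n$. Any three consecutive observables commute, so $E=1$ in every context. Yet the $n$-cycle expression [11] equals $n-4+2\sqrt2$, above its noncontextual bound $n-2$.

The statement that contextuality requires some $E_\alpha<1$ [5, Proposition 2] therefore does not extend to the consecutive-triple contexts of these cycles.

## 6. Conclusion

Equation (6) is the optimal constraint that the MIE, the spectral widths and the state place on the operational measure. For the pentagon, the identity (9) ties the MIE to an observed violation in every dimension. It fixes the least deficit at maximal violation and its slope at weak violation. In operator norm, by contrast, higher-rank pentagons break the qutrit bound.

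We have not determined $\mathcal D_{\min}$ exactly at intermediate violations. Whether it equals $\mathcal D_3$ throughout remains open. Cycles of length six and seven are not treated here.

## References

1. S. Kochen and E. P. Specker, J. Math. Mech. **17**, 59 (1967).
2. A. A. Klyachko, M. A. Can, S. Binicioğlu and A. S. Shumovsky, Phys. Rev. Lett. **101**, 020403 (2008).
3. L. J. Landau, Phys. Lett. A **120**, 54 (1987).
4. A. C. Günhan and Z. Gedik, *Information-theoretic and operational measures of quantum contextuality*, arXiv:2512.11049.
5. A. C. Günhan, S. S. Aksoy and Z. Gedik, *Contextuality from the projector overlap matrix*, arXiv:2604.23898.
6. P. Badziąg, I. Bengtsson, A. Cabello, H. Granström and J.-Å. Larsson, Found. Phys. **41**, 414 (2011).
7. S. Wu, *Measurement-order dependence bounds uncertainty, contextuality, steering, and Bell nonlocality*, arXiv:2611.24604.
8. G. B. Bagci, A. C. Günhan and T. Oikonomou, *Exact information-energy cost of CHSH nonlocality and KCBS contextuality*, arXiv:2612.25405.
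9. P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).
10. Y.-Q. Wang and H.-K. Du, J. Math. Anal. Appl. **342**, 747 (2008).
11. M. Araújo, M. T. Quintino, C. Budroni, M. Terra Cunha and A. Cabello, Phys. Rev. A **88**, 022118 (2013).
12. K. Bharti et al., Phys. Rev. Lett. **122**, 250403 (2019).
13. T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).

---

# Supplementary Information

## A. Proof of the optimal bound

**Coarse-graining.** Let $\{P_i\}$ be a resolution of the identity and $P$ a sum of some of its members. For any $X$,

$$\sum_i\|[P_i,X]\|_2^2=2\sum_{i\ne k}\|P_iXP_k\|_2^2\ge2\|[P,X]\|_2^2 .$$

Applying this to both families in (2) gives (3).

For dichotomic $A$ and $C$, the joint projectors are $\Pi P,\Pi(1-P)$ and $\Pi Q,\Pi(1-Q)$, where $\Pi$ runs over the spectral projectors of $B$. Each $\Pi$ contributes $4\chi(\Pi P,\Pi Q)$ to (2), and these contributions sum to $4\chi(P,Q)$.

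**Upper bound.** Write $A=a_{\min}+\int_{a_{\min}}^{a_{\max}}P(x)\,dx$, where $P(x)$ projects onto the eigenvalues above $x$. Write $C$ in the same way with projectors $Q(y)$. Then

$$D\le\iint|\mathrm{Tr}\,\rho[P(x),Q(y)]|\,dx\,dy .$$

The trace of a product of two Hermitian matrices is at most the inner product of their decreasingly ordered spectra. By (4), the integrand is therefore at most $\frac12\sum_kg_ks_k$. By (3), $\sum_ks_k^2\le\mathcal D$. This proves (6).

For (7), use Cauchy–Schwarz and the two estimates

$$g_k^2\le\rho_k^2,\qquad g_k^2\le2(\rho_k-1/d)^2+2(\rho_{d+1-k}-1/d)^2 .$$

**Saturation.** Since $g_k\ge0$ and $\mathcal D\le\lfloor d/2\rfloor$, some maximizer in (6) has $\sum_ks_k^2=\mathcal D$. On the plane spanned by the eigenvectors of $\rho_k$ and $\rho_{d+1-k}$, taken as the $\sigma_z$ basis, set

$$P=\tfrac12(1+\sigma_x),\qquad Q=\tfrac12\big(1+\sqrt{1-s_k^2}\,\sigma_x+s_k\sigma_y\big).$$

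Let both vanish on the remaining line if $d$ is odd. Take $A=\ell_AP$, $C=\ell_CQ$, and any $B$ that is scalar on each block. On the $k$th plane $[P,Q]=\frac i2s_k\sigma_z$. So the deficit is $\mathcal D$, and (6) is an equality.

## B. Reduction to exclusive pentagons

Let $p_\alpha=(1-A_\alpha)/2$, and let a bar denote the complementary projector. The usual exclusive events of the cycle are

$$P_\alpha=p_\alpha\bar p_{\alpha+1},\qquad P'_\alpha=\bar p_\alpha p_{\alpha+1}.$$

Each family is an exclusive pentagon. Each sums to $K$, because $P_\alpha+P'_\alpha=(1-A_\alpha A_{\alpha+1})/2$ and $P_\alpha-P'_\alpha=p_\alpha-p_{\alpha+1}$. By the equality case of (3), it suffices to prove

$$\sum_\alpha\big[\chi(P_\alpha,P_{\alpha+2})+\chi(P'_\alpha,P'_{\alpha+2})\big]\le2\sum_\alpha\chi(p_\alpha,p_{\alpha+3}). \tag{B1}$$

In this section only, $(a,b,c,d,e)=(p_\alpha,\dots,p_{\alpha+4})$. Put $X=[a,d]$, and let $\Pi_{xy}$ project onto $b=x$, $c=y$.

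**Step 1: expansion.** Put $m=\Pi_{01}a\Pi_{01}$ and $n=\Pi_{01}\bar d\,\Pi_{01}$. Since $[a,b]=[c,d]=0$, we have $P_\alpha P_{\alpha+2}=a\Pi_{01}\bar d$ and $\Pi_{01}\bar da\Pi_{01}=nm$. Hence $\chi(P_\alpha,P_{\alpha+2})=\mathrm{Tr}(mn-mnmn)$, which equals

$$\mathrm{Tr}(m-m^2)n+\mathrm{Tr}\,m(n-n^2)+\tfrac12\|[m,n]\|_2^2-\mathrm{Tr}(m-m^2)(n-n^2).$$

Insert $m-m^2=\Pi_{01}a\Pi_{00}a\Pi_{01}$ and $n-n^2=\Pi_{01}d\,\Pi_{11}d\,\Pi_{01}$. This gives

$$\chi(P_\alpha,P_{\alpha+2})=\|\bar d\,\bar b\,ca\bar c\|_2^2+\|a\,c\,\bar bdb\|_2^2+\tfrac12\|\Pi_{01}X\Pi_{01}\|_2^2-\|\Pi_{00}a\Pi_{01}d\,\Pi_{11}\|_2^2 .$$

The primed formula follows by complementing all projectors.

Put $N=\|\Pi_{00}X\Pi_{11}\|_2^2$. The two subtracted terms total at least $N/2$, because

$$\Pi_{00}X\Pi_{11}=\Pi_{00}a\Pi_{01}d\,\Pi_{11}-(\Pi_{11}a\Pi_{10}d\,\Pi_{00})^\dagger .$$

Under the sum over $\alpha$, relabel the first two terms of each formula cyclically. The left side of (B1) is then at most $\sum_\alpha L_\alpha$, where

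$$L_\alpha=t_1+t_2+\tfrac12\big(\|\Pi_{01}X\Pi_{01}\|_2^2+\|\Pi_{10}X\Pi_{10}\|_2^2-N\big).$$

Here $t_1=\|\bar b\bar eU\|_2^2+\|beU^\dagger\|_2^2$ with $U=ad\bar a$, and $t_2$ is its mirror image under $a\leftrightarrow d$, $b\leftrightarrow c$.

**Step 2: the terms $t_1,t_2$.** The operator $U$ commutes with $e$, and $X=U-U^\dagger$. Put $\Delta=X^\dagger X=UU^\dagger+U^\dagger U$. Since $\bar b\bar e-be=\bar b-e$ and $\mathrm{Tr}\,e[U,U^\dagger]=0$,

$$2t_1=\mathrm{Tr}(be+\bar b\bar e)\Delta+\mathrm{Tr}\,\bar b[U,U^\dagger].$$

The last trace equals $\|\bar bUb\|_2^2-\|bU\bar b\|_2^2$. It is at most $\|\bar bXb\|_2^2$, because $\bar bUb=a(\bar bXb)\bar a$. The same estimate holds for $t_2$, with $c$ in place of $b$.

**Step 3: summation.** Counting the blocks of the anti-Hermitian matrix $X$ gives

$$\|\bar bXb\|_2^2+\|\bar cXc\|_2^2+\|\Pi_{01}X\Pi_{01}\|_2^2+\|\Pi_{10}X\Pi_{10}\|_2^2=\mathrm{Tr}(\Pi_{01}+\Pi_{10})\Delta+2N .$$

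Also $(b+c)e+(\bar b+\bar c)\bar e+\Pi_{01}+\Pi_{10}=2-2\Pi_{00}e-2\Pi_{11}\bar e$. Therefore

$$2L_\alpha\le2\|X\|_2^2-2\|\Pi_{00}eX\|_2^2-2\|X\bar e\,\Pi_{11}\|_2^2+N .$$

Finally, $X=eX+X\bar e$ gives $N\le2\|\Pi_{00}eX\|_2^2+2\|X\bar e\,\Pi_{11}\|_2^2$. Thus $L_\alpha\le\|X\|_2^2=2\chi(a,d)$, which proves (B1).

## C. The pentagon identity and the global bounds

**Proof of (9).** Exclusivity reads $Q_jQ_{j\pm2}=0$. Define

$$W_j=Q_{j-1}Q_jQ_{j+1},\qquad Y_j=W_jQ_{j+2}.$$

Direct multiplication gives

$$M_{j-1}M_j=W_j-Q_jW_j-W_jQ_j,\qquad M_{j-1}M_{j+1}=Y_j. \tag{C1}$$

Put $S=K(K-1)=\sum_j\{Q_j,Q_{j+1}\}$. From $(K-1)Q_j=(Q_{j-1}+Q_{j+1})Q_j$ we obtain

$$S(K-1)=\sum_j\big(Q_jQ_{j+1}Q_j+Q_{j+1}Q_jQ_{j+1}+W_j+W_j^\dagger\big),$$

$$(K-1)S(K-1)=\sum_j\big((Q_jQ_{j+1})^2+Q_jW_j+W_jQ_j+Y_j\big)+\text{h.c.}$$

Subtracting the first line from the second and using (C1) gives (9).

**The quadratic form.** For five vectors $x=(x_j)$, define

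$$\mathcal J(x)=\sum_j\big(-|x_j|^2+2\,\mathrm{Re}\langle x_j,x_{j+1}\rangle-2\,\mathrm{Re}\langle x_j,x_{j+2}\rangle\big).$$

Its circulant matrix $J$ has eigenvalues $-1$, $\sqrt5-1$ and $-\sqrt5-1$ on the Fourier modes $0$, $\pm1$ and $\pm2$. Hence

$$\mathcal J(x)\le(\sqrt5-1)\sum_{j,k}\Lambda_{jk}\langle x_j,x_k\rangle,\qquad\Lambda_{jk}=\tfrac25\cos\tfrac{2\pi(j-k)}5, \tag{C2}$$

where $\Lambda$ projects onto the modes $\pm1$. Let $\psi$ be a unit vector with $K\psi=\lambda\psi$, $\lambda=2+v$, and put $x_j=M_j\psi$. Then (9) says $f(v)=\mathcal J(x)$.

**Proof of (16).** Since $M_jQ_{j+3}=0$, we have $|x_j|^2\le T^2(1-\langle Q_{j+3}\rangle)$. Summing gives $\sum_j|x_j|^2\le(3-v)T^2$. Now apply (C2) with $\Lambda\le1$.

**Proof of the lower bound in (13).** For an anti-Hermitian $X$ and a unit vector $\phi$, keeping only the row and column of $\phi$ gives

$$2|X\phi|^2\le\|X\|_2^2+|\langle\phi,X\phi\rangle|^2. \tag{C3}$$

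The double sum in (C2) equals $|X_c\psi|^2+|X_s\psi|^2$, where

$$X_c=\sqrt{\tfrac25}\sum_j\cos\tfrac{2\pi j}5\,M_j,\qquad X_s=\sqrt{\tfrac25}\sum_j\sin\tfrac{2\pi j}5\,M_j .$$

Because $M_{j-1}-M_j=[K,Q_j]$, the expectation $\langle M_j\rangle$ does not depend on $j$. Hence $\langle X_c\rangle=\langle X_s\rangle=0$, and (C3) gives

$$f(v)\le(\sqrt5-1)\sum_{j,k}\Lambda_{jk}\Gamma_{jk},\qquad\Gamma_{jk}=\tfrac12\mathrm{Tr}\,M_j^\dagger M_k .$$

Put $F=\sum_j\Gamma_{jj}=\mathcal D_{\rm tot}/4$, $w_j=\|W_j\|_2^2$ and $w=\sum_jw_j$. Since $\mathrm{Tr}\,W_j=\mathrm{Tr}\,Y_j=0$, equation (C1) gives $\Gamma_{j-1,j}=w_j$ and $\Gamma_{j-1,j+1}=0$.

The Gram matrix $\Gamma$ is positive semidefinite. Testing it on the Fourier mode $2$ gives $F+2w\cos\frac{4\pi}5\ge0$, that is, $w\le\frac{\sqrt5-1}2F$. Therefore

$$f(v)\le\tfrac25(\sqrt5-1)\big(F+2w\cos\tfrac{2\pi}5\big)\le\tfrac{6\sqrt5-10}{5}\,F .$$

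This is $\mathcal D_{\rm tot}\ge\frac{5+3\sqrt5}2f(v)$. Section B and the monotonicity of $f$ for $v\ge0$ complete the proof.

## D. Weak violation

Keep the notation of section C, with $v>0$. All implied constants are absolute, and in particular independent of the dimension. Note that $T\le\frac12$ and $T^2\le F$, by (4).

**Step 1: block decomposition.** Put

$$R_j=1-Q_{j-1}-Q_{j+2},\qquad Z_j=R_jM_jR_j,\qquad\Omega_j=W_j-W_j^\dagger .$$

Each $R_j$ is a projector. The weights $r_j=\langle R_j\rangle$ satisfy $\sum_jr_j=5-2\lambda\le1$.

We have $Q_{j-1}M_j=W_j$ and $Q_{j+2}M_j=-W_{j+1}^\dagger$. Splitting $M_j$ into blocks with respect to $R_j$ therefore gives

$$M_j=\Omega_j+\Omega_{j+1}+Z_j-(Y_j-Y_j^\dagger), \tag{D1}$$

$$\|M_j\|_2^2=2w_j+2w_{j+1}+\|Z_j\|_2^2-2\|Y_j\|_2^2 .$$

Here $\|W_j\|,\|Z_j\|\le T$. By (C1), $\|Y_j\|\le T^2$ and $\|Y_j\|_2^2=O(F^2)$. Summing the last display over $j$,

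$$w+\tfrac14\sum_j\|Z_j\|_2^2=\tfrac12F+O(F^2). \tag{D2}$$

**Step 2: the leading terms.** Define

$$\omega_j=\Omega_j\psi,\qquad a_j=W_{j+1}^\dagger R_j\psi,\qquad b_j=W_jR_j\psi,\qquad z_j=Z_j\psi .$$

By (D1), $x_j=\omega_j+\omega_{j+1}+z_j+O(T^2)$. The matrix $J$ maps the sequence $(\omega_j+\omega_{j+1})$ to $(-2\omega_{j+3})$. Moreover $R_j\omega_{j+3}=0$, so $z_j\perp\omega_{j+3}$. It follows that

$$f(v)=-4\sum_j\mathrm{Re}\langle\omega_j,\omega_{j+2}\rangle+\mathcal J(z)+O(T^3).$$

By exclusivity,

$$-\langle\omega_j,\omega_{j+2}\rangle=\langle W_j^\dagger\psi,W_{j+2}\psi\rangle+\langle W_{j+2}W_j\psi,\psi\rangle .$$

The last term is $O(T^3)$, because $W_{j+2}W_j=Y_{j+2}W_j$. Also $W_j\psi=b_j+Y_j\psi$ and $W_{j+1}^\dagger\psi=a_j+Y_j^\dagger\psi$. Hence

$$f(v)=4\sum_j\mathrm{Re}\langle a_j,b_{j+3}\rangle+\mathcal J(z)+O(T^3). \tag{D3}$$

**Step 3: the upper bound in (17).** The decomposition $M_jR_j\psi=b_j-a_j+z_j$ is orthogonal, so $|a_j|^2+|b_j|^2+|z_j|^2\le T^2r_j$. Since $\mathcal J(z)\le2\sum_j|z_j|^2$, equation (D3) gives

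$$2v\le f(v)\le2T^2+O(T^3).$$

**Step 4: the first term of (D3).** Nonnegative weights $y_j$ on a triangle-free graph satisfy $\sum_{\rm edges}y_jy_k\le\frac14(\sum_jy_j)^2$ [13]. We have $|a_j|^2\le w_{j+1}r_j$ and $|b_j|^2\le w_jr_j$. Cauchy–Schwarz then gives

$$4\sum_j|a_j||b_{j+3}|\le4\Big(\sum_jw_{j+1}w_{j+3}\Big)^{1/2}\Big(\sum_jr_jr_{j+3}\Big)^{1/2}\le w. \tag{D4}$$

**Step 5: the second term of (D3).** We first show that $\langle Z_j\rangle=O(T^2)$. By (C1),

$$\{K,W_j\}=3W_j-M_{j-1}M_j+Y_{j-1}+Y_j .$$

Thus $(2\lambda-3)\langle W_j\rangle=O(T^2)$, and so $\langle\Omega_j\rangle=O(T^2)$. Next, $Q_jQ_{j+1}(K-1)=Q_jQ_{j+1}Q_j+W_{j+1}$. The imaginary part of its expectation gives $(\lambda-1)\langle M_j\rangle=\langle\Omega_{j+1}\rangle$. The claim now follows from (D1).

If $r_j=0$, then $z_j=0$. Otherwise apply (C3) to $Z_j$ and $R_j\psi/\sqrt{r_j}$. Using also $|\langle Z_j\rangle|\le Tr_j$, we obtain

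$$2|z_j|^2\le r_j\|Z_j\|_2^2+|\langle Z_j\rangle|^2/r_j\le r_j\|Z_j\|_2^2+O(T^3).$$

Therefore $\sum_j|z_j|\le(\frac12\sum_j\|Z_j\|_2^2)^{1/2}+O(T^{3/2})$.

By (C2), $\mathcal J(z)\le\frac25(\sqrt5-1)(\sum_j|z_j|)^2$. Since $\frac25(\sqrt5-1)$ is strictly less than $\frac12$, the cross term in the square can be absorbed:

$$\mathcal J(z)\le\tfrac14\sum_j\|Z_j\|_2^2+O(T^3). \tag{D5}$$

**Step 6: conclusion.** For $F\le2$, equations (D2)–(D5) give

$$2v\le\tfrac12F+O(F^{3/2}).$$

In computing $\mathcal D_{\min}(v)$, sections B and E let us restrict to exclusive pentagons with $F\le2f(v)=O(v)$. These satisfy $F\ge4v-O(v^{3/2})$. Together with $\mathcal D_{\min}\le8f(v)=16v+O(v^2)$, this proves the second relation in (14).

## E. The upper bound in (13)

With $c$ as in (12), put $u=c/(1+c)$, so that $2c/(1+c)^2=2u-2u^2$. The other two terms in the bracket of (12) satisfy

$$2c(1-c)+c^2(1-c^2)=\frac{c\,(2+3c-2c^3-2c^4-c^5)}{(1+c)^2}\le\frac{c\,(2+4c)}{(1+c)^2}=2u+2u^2 .$$

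Hence $\mathcal D_3\le16u=16v+16v^2/(1-c)$, while $8f(v)\ge16v+(40+32v)v^2$.

If $c\le3/5$, then $16/(1-c)\le40$. Otherwise $16/(1-c)<42$, and $u>3/8$ forces $v>1/10$, so that $40+32v>42$. In both cases $\mathcal D_3\le8f(v)$.

## F. Rank-three pentagons in dimension ten

**Construction.** Fix $0<v<\sqrt5-2$ and $0<\nu<1$, and put $\mu=1+v$. Define $\xi,\eta>0$ by

$$\xi^2=\frac{(1-\nu)(1-4v-v^2)}{\mu-\nu},\qquad\eta^2=\frac{v(4-2\nu-\nu^2)}{\mu-\nu}.$$

These satisfy

$$\xi^2+\eta^2=1-v(1-\nu),\qquad\nu\xi^2+\mu\eta^2=\mu\nu+4v(1-\nu). \tag{F1}$$

Let

$$t=\frac12\begin{pmatrix}\mu&0&\xi\\0&\nu&\eta\\-\xi&-\eta&-1\end{pmatrix}.$$

Let $H$ be the $15\times15$ block-circulant matrix with $H_{jj}=1$, $H_{j,j+1}=t$, $H_{j+1,j}=t^{\mathsf T}$ and $H_{j,j\pm2}=0$. Its Fourier blocks, for $\theta\in\frac{2\pi}5\mathbb Z$, are

$$H_\theta=\begin{pmatrix}1+\mu\cos\theta&0&i\xi\sin\theta\\0&1+\nu\cos\theta&i\eta\sin\theta\\-i\xi\sin\theta&-i\eta\sin\theta&1-\cos\theta\end{pmatrix}.$$

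The first two diagonal entries are positive, because $\nu<\mu<\sqrt5-1=1/\cos\frac\pi5$. By (F1),

$$\det H_\theta=-v(1-\nu)(1-\cos\theta)(4\cos^2\theta+2\cos\theta-1),$$

which vanishes at all five angles. So each $H_\theta$ is positive semidefinite of rank two.

Hence $H=V^\dagger V$ with $V=(V_0,\dots,V_4)$, where each $V_j:\mathbb C^3\to\mathbb C^{10}$ is an isometry. The rank-three projectors $Q_j=V_jV_j^\dagger$ satisfy $Q_jQ_{j+2}=0$, and so form an exclusive pentagon. The operator $K=VV^\dagger$ has the same nonzero spectrum as $H$. This spectrum contains $1+\mu=2+v$, so the violation is at least $v$.

**Commutator norms.** The singular values of $t=V_j^\dagger V_{j+1}$ are the cosines of the principal angles between $Q_j$ and $Q_{j+1}$. They are the moduli of the eigenvalues $\sigma$ of the symmetric matrix $t\,\mathrm{diag}(1,1,-1)$. By (F1), its characteristic equation is

$$h(\sigma):=\sigma(1-\sigma)(2\sigma-v-\nu)-v(1-\nu)=0. \tag{F2}$$

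All five commutators thus have the same norm $T$, with $T^2=\max\sigma^2(1-\sigma^2)$ over the three roots.

**Counterexample to (15).** Take $v=1/10$ and $\nu=1/5$. Then

$$h(-\tfrac15)=\tfrac{11}{125},\qquad h(0)=-\tfrac2{25},\qquad h(\tfrac13)=\tfrac1{675},\qquad h(0.945)=0.00264025,\qquad h(1)=-\tfrac2{25}.$$

The roots therefore lie in $(-\frac15,0)$, $(0,\frac13)$ and $(0.945,1)$. Each has $\sigma^2<1/9$ or $\sigma^2>8/9$, so $T^2<8/81<1/10$.

**The lower bound in (17).** Take $\nu=\sqrt v/2$ and let $v\to0$. Two roots of (F2) are $\frac{1\pm\sqrt{33}}8\sqrt v+O(v)$, and these have $\sigma^2<\frac34v$ for small $v$. The third root is $1-O(v)$, and for it (F2) gives

$$\sigma^2(1-\sigma^2)=\frac{\sigma(1+\sigma)\,v(1-\nu)}{2\sigma-v-\nu}=v-\tfrac14v^{3/2}+O(v^2).$$

Thus $v=T^2+\frac14T^3+O(T^4)$. Since $T$ depends continuously on $v$, every small value of $T$ occurs.
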